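# A short proof that Weyl algebras have no finite quantum symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuadra, Etingof and Walton proved that every action of a semisimple Hopf algebra on a Weyl algebra, over an algebraically closed field of characteristic zero, factors through a group action. We give a short elementary proof. It consists of Hilbert's averaging argument and two dimension counts modulo a prime, and it does not use the Etingof–Walton theorem on commutative domains. A short supplement removes the semisimplicity hypothesis without reduction modulo prime powers.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. For a commutative ring $R$, the Weyl algebra $A_n(R)$ has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations
$$[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=\delta_{ij}.$$
An *action* of a Hopf algebra $H$ on an algebra $A$ is a left $H$-module algebra structure. It *factors through a group action* if it is pulled back along a surjective Hopf algebra map $H\to kG$, where $G$ is a finite group acting on $A$ by automorphisms. All Hopf algebras below are finite dimensional.

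**Theorem 1** ([CEW1, Theorem 4.1]). *Every action of a semisimple Hopf algebra over $k$ on $A_n(k)$ factors through a group action.*

### Previous work

Etingof and Walton proved this for actions that preserve the standard filtration [EW1, Corollary 5.5]. I know of two routes to the general case. Both reduce the Hopf action modulo a large prime $p$ and extend it to a division algebra using [SV]. Both then use a bound from [BCF] to obtain an inner faithful action on the center $Z$ of that division algebra. The hard part is the analysis of this action on a field.

1. The original proof [CEW1] applies the characteristic $p$ version of the Etingof–Walton theorem on commutative domains [EW1, Theorem 5.1]. That theorem rests on the finiteness of the number of coideal subalgebras, which [EW1] derives from the rigidity theory of fusion categories [ENO]. Skryabin [Sk] later proved more general versions of both results. Lomp and Pansera [LP] reworked the reduction step and treated further algebras, again relying on [EW1].

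2. In [CEW2, Theorem 1.1], Cuadra, Etingof and Walton proved the stronger theorem in which $H$ is any finite dimensional Hopf algebra; see also [EW2]. Their proof avoids [EW1]. It instead uses Witt vectors, reduction modulo every power of $p$, and a spectral sequence to show that all the fields $Z^{p^m}$ are stable under the action.

### What is new

We show that the action on the center need not be analyzed at all. Theorem 1 follows from a statement that does not mention Hopf algebras.

Let $K$ be an algebra and let $\rho:A_n(k)\to A_n(k)\otimes K$ be an algebra homomorphism. Write
$$\rho(a)=\sum_w w\otimes f_{w,a},$$
where $w$ runs over the monomials $x^\alpha y^\beta$. Call the elements $f_{w,a}\in K$ the *coefficients* of $\rho$. Call $\{b:\rho(b)=b\otimes1\}$ the *fixed subalgebra* of $\rho$. We use the same terms over other fields.

**Theorem 2.** *Let $K$ be a finite dimensional $k$-algebra and $\rho:A_n(k)\to A_n(k)\otimes K$ an algebra homomorphism. If $A_n(k)$ is finitely generated as a left module over the fixed subalgebra, then the coefficients of $\rho$ commute with one another.*

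The idea is as follows. Modulo a large prime $p$, a dimension count shows that the coefficients commute if they are taken over the center instead of over the ground field. Monomials with all exponents below $p$ remain linearly independent over the center. So for any given element, the two kinds of coefficients coincide once $p$ is large.

Theorem 2 and the resulting proof of Theorem 1 (Section 3) are, to my knowledge, new. The proof uses no coideal subalgebras, fusion categories or inner faithfulness. It does not reduce a Hopf structure modulo $p$, and it does not extend the action to a ring of fractions. Section 4, which is not needed for Theorem 1, gives a new short proof of [CEW2, Theorem 1.1].

The following ingredients are borrowed, and all are proved here. Reduction modulo $p$ and the divisibility argument that opens the proof of Lemma 4 come from [CEW1]. We reduce to finite residue fields as in [LP]. Lemma 3 is a standard finiteness result going back to Hilbert; see [Mo, Chapter 4].

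## 2. Notation and standard facts

Algebras and homomorphisms are unital. Apart from elementary ring theory, we use only the following textbook facts.

* **(F1)** The monomials $x^\alpha y^\beta$ form an $R$-basis of $A_n(R)$. If $R$ is a field, then $A_n(R)$ is a left Noetherian domain, since its associated graded ring is a polynomial ring.
* **(F2)** A field that is finitely generated as a ring is finite (the Nullstellensatz over $\mathbb Z$).
* **(F3)** A subbialgebra of a finite dimensional Hopf algebra is a Hopf subalgebra [Ra, Proposition 7.6.1]. A finite dimensional cocommutative Hopf algebra over $k$ is a group algebra [Mo, §5.6].

As in the earlier proofs, (F3) serves only to pass from cocommutativity to a group.

Suppose $H$ acts on an algebra $A$. Put $K=H^*$ and choose dual bases $h_i$ of $H$ and $h_i^*$ of $K$. The action is equivalent to the coaction
$$\rho:A\to A\otimes K,\qquad \rho(a)=\sum_i (h_i\cdot a)\otimes h_i^*.$$
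This is an algebra homomorphism, and its fixed subalgebra is
$$A^H=\{a: h\cdot a=\varepsilon(h)a\text{ for all }h\in H\}.$$
For $h\in H$ and $c,u\in A$ we have, in Sweedler notation,
$$\sum h_{(1)}\cdot\big(c\,(S(h_{(2)})\cdot u)\big)=\sum (h_{(1)}\cdot c)\,\big(h_{(2)}S(h_{(3)})\cdot u\big)=(h\cdot c)\,u. \tag{1}$$

## 3. The proof

### Step 1. Averaging

**Lemma 3.** *If a semisimple Hopf algebra $H$ acts on a left Noetherian algebra $A$, then $A$ is a finitely generated left $A^H$-module.*

*Proof.* The surjection of left $H$-modules $\varepsilon:H\to k$ splits. Hence there is $t\in H$ with $\varepsilon(t)=1$ and $ht=\varepsilon(h)t$ for all $h$. In particular $t\cdot A\subseteq A^H$.

The left $A$-module $A\otimes H^*$ is Noetherian, so the submodule generated by $\rho(A)$ is generated by finitely many elements $\rho(u_1),\dots,\rho(u_m)$. Thus for each $a\in A$ there are $c_1,\dots,c_m\in A$ such that $h\cdot a=\sum_j c_j\,(h\cdot u_j)$ for all $h\in H$. By (1),
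$$a=\sum t_{(1)}\cdot\big(S(t_{(2)})\cdot a\big)=\sum_j\sum t_{(1)}\cdot\big(c_j\,(S(t_{(2)})\cdot u_j)\big)=\sum_j (t\cdot c_j)\,u_j .$$
So $A=\sum_j A^Hu_j$. ∎

### Step 2. Two dimension counts in characteristic $p$

Let $F$ be a field of characteristic $p>0$. The subalgebra $C=F[x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p]$ is central in $A_n(F)$. By (F1), $A_n(F)$ is a free $C$-module with basis
$$W=\{x^\alpha y^\beta: 0\le\alpha_i,\beta_i<p\},\qquad |W|=p^{2n}.$$
Let $Z$ be the fraction field of $C$, and put $D=Z\otimes_C A_n(F)$. This is a domain with $Z$-basis $W$. A finite dimensional algebra without zero divisors is a division ring, so every $Z$-subalgebra of $D$ is a division ring.

The center of $D$ is exactly $Z$. Indeed, the $Z$-linear maps $[y_i,-]$ and $[-,x_i]$ act on $W$ as $\partial/\partial x_i$ and $\partial/\partial y_i$. All exponents are below $p$, so their common kernel is $Z\cdot 1$.

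Let $K$ be a nonzero finite dimensional $F$-algebra, and identify $D$ with $D\otimes1\subseteq D\otimes_F K$. The preceding remarks give:

> **(∗)** The centralizer of $D$ in $D\otimes K$ is $Z\otimes K$. Every element of $D\otimes K$ is uniquely of the form $\sum_{w\in W}w\lambda_w$ with $\lambda_w\in Z\otimes K$.

We call the $\lambda_w$ the *$W$-coordinates* of the element. For $X\subseteq D\otimes K$, we write $ZX$ for the $Z$-span of $X$.

**Lemma 4.** *Let $\rho:A_n(F)\to A_n(F)\otimes K$ be an $F$-algebra homomorphism with fixed subalgebra $B$. Suppose that $A_n(F)$ is generated as a left $B$-module by fewer than $p$ elements. Then the $W$-coordinates of all elements of $\rho(A_n(F))$ commute with one another.*

*Proof.* The left dimension of $D$ over the division ring $ZB$ is less than $p$, because the module generators of $A_n(F)$ span $D$ over $ZB$. This dimension also divides $\dim_Z D=p^{2n}$. Hence
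$$ZB=D.$$

Consider the $Z$-subalgebras
$$P=Z\rho(A_n(F)),\qquad L=Z\rho(C)$$
of $D\otimes K$. Since $C$ is central in $A_n(F)$, the algebra $L$ is central in $P$. In particular $L$ is commutative. Moreover $P\supseteq Z\rho(B)=ZB=D$. So $L$ commutes with $D$, and $L\subseteq Z\otimes K$ by (∗). Therefore
$$\bigoplus_{w\in W}wL\ \subseteq\ P\ =\ \sum_{w\in W}\rho(w)L .$$
The sum on the left is direct by (∗), and the equality holds because $A_n(F)=\sum_{w\in W}wC$.

The left side has dimension $p^{2n}\dim_Z L$ over $Z$, and the right side has at most that dimension. So the inclusion is an equality. Thus every element of $P$ has all its $W$-coordinates in the commutative algebra $L$. ∎

### Step 3. Proof of Theorem 2

Put $A=A_n(k)$ and let $B$ be the fixed subalgebra. Write $A=\sum_{j=1}^m Bu_j$, where we may take $u_1=1$. For each of the $2n$ generators $\xi\in\{x_i,y_i\}$, choose relations
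$$u_j\,\xi=\sum_{l=1}^m b_{j\xi l}\,u_l,\qquad b_{j\xi l}\in B. \tag{2}$$

Suppose that a coefficient $f$ of $\rho(a)$ and a coefficient $g$ of $\rho(a')$ do not commute. Fix a basis of $K$, and let $\delta\in k$ be a nonzero coordinate of $fg-gf$. Choose an integer $N\ge m$ that bounds every exponent in the monomials occurring in $\rho(a)$ and $\rho(a')$.

Let $R\subseteq k$ be a finitely generated subring containing:

* $1/\delta$ and $1/N!$;
* the structure constants of the product and unit of $K$;
* the coordinates of $a$, $a'$ and all the $\rho(\xi)$, with respect to the monomials and the basis of $K$;
* the coordinates of all the $u_j$ and $b_{j\xi l}$.

The $R$-span $K_R$ of the basis of $K$ is an $R$-algebra. The map $\rho$ sends $A_n(R)$ into $A_n(R)\otimes_R K_R$, since it does so on generators. In particular $f,g\in K_R$, and $\delta$ is a unit of $R$.

Let $F$ be the quotient of $R$ by a maximal ideal. By (F2) it has characteristic $p>0$, and $p>N$ because $N!$ is a unit. Denoting reduction by a bar, we get an $F$-algebra homomorphism
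$$\bar\rho:A_n(F)\to A_n(F)\otimes_F\bar K,\qquad \bar K=K_R\otimes_R F.$$
Its fixed subalgebra $B'$ contains every $\bar b_{j\xi l}$. The subspace $\sum_j B'\bar u_j$ contains $1$, and by (2) it is stable under right multiplication by the generators. So it equals $A_n(F)$. Since $m<p$, Lemma 4 applies to $\bar\rho$.

As $N<p$, all monomials occurring in $\bar\rho(\bar a)$ and $\bar\rho(\bar a')$ lie in $W$. By the uniqueness in (∗), the elements $1\otimes\bar f$ and $1\otimes\bar g$ are among their $W$-coordinates. So $\bar f\bar g=\bar g\bar f$, which forces $\bar\delta=0$. This is impossible, because $\delta$ is a unit of $R$. ∎

### Step 4. Proof of Theorem 1

Let a semisimple Hopf algebra $H$ act on $A=A_n(k)$, with coaction $\rho:A\to A\otimes H^*$. By Lemma 3 and Theorem 2, the coefficients $f_{w,a}$ generate a commutative subalgebra $K_0\subseteq H^*$.

By definition, $h\cdot a=\sum_w f_{w,a}(h)\,w$. The identity $(hh')\cdot a=h\cdot(h'\cdot a)$ therefore says that
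$$\Delta(f_{w,a})=\sum_v f_{w,v}\otimes f_{v,a},$$
a finite sum over monomials $v$. So $K_0$ is a subbialgebra. By (F3) it is a Hopf subalgebra, and its cocommutative dual $K_0^*$ is a group algebra $kG$.

Restriction of functionals gives a surjective Hopf algebra map $H=H^{**}\to K_0^*=kG$. An element $h$ of its kernel satisfies $f_{w,a}(h)=0$ for all $w$ and $a$, so it acts as zero on $A$. Hence $A$ is a $kG$-module algebra, which means that $G$ acts by automorphisms, and the action of $H$ factors through this action. ∎

## 4. Removing semisimplicity

Semisimplicity was used only in Lemma 3, to produce many invariants. In general, invariants can be produced in the division ring $D$ instead.

**Theorem 5** ([CEW2, Theorem 1.1]). *Every action of a finite dimensional Hopf algebra $H$ over $k$ on $A_n(k)$ factors through a group action.*

Parts (a) and (b) below are special cases of [SV, Theorem 2.2] and [BCF, Corollary 2.3]. We prove them directly. The proof of (b) is Artin's argument from Galois theory.

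*Proof.* Put $d=\dim H$ and $K=H^*$. By Step 4, it suffices to show that the coefficients of the coaction commute.

Suppose two of them do not, and reduce as in Step 3 with the following changes. Omit the $u_j$ and $b_{j\xi l}$, require $N\ge d$ instead of $N\ge m$, and include in $R$ the structure constants of the coproduct, counit and antipode of $K$. Then $\bar K$ is a Hopf algebra over a field $F$ of characteristic $p>d$, and $\bar\rho$ is a coaction. The last paragraph of Step 3 gives a contradiction as soon as $\bar\rho$ satisfies the conclusion of Lemma 4.

We now verify that conclusion. Drop the bars, write $A=A_n(F)$ and $H=K^*$, and take $C$, $Z$, $D$, $W$ as in Step 2.

**(a) The action extends to $D$.** Write $\rho(a)=\sum a_{(0)}\otimes a_{(1)}$. The linear map
$$\theta:A\otimes K\to A\otimes K,\qquad \theta(a\otimes f)=\sum a_{(0)}\otimes a_{(1)}f,$$
is bijective, with inverse $a\otimes f\mapsto\sum a_{(0)}\otimes S(a_{(1)})f$. It satisfies $\theta((s\otimes1)v)=\rho(s)\theta(v)$ for $s\in A$ and $v\in A\otimes K$.

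Let $0\ne s\in C$. Since $A$ is a domain, this identity shows that left multiplication by $\rho(s)$ is injective on $A\otimes K$. Clearing central denominators, it is injective on $D\otimes K$. As $D\otimes K$ is a finite dimensional $Z$-algebra, $\rho(s)$ is invertible in it.

Hence $\rho$ extends to an algebra homomorphism $D\to D\otimes K$. The coassociativity and counit axioms are equalities between homomorphisms out of $D$. They hold on $A$, so they hold on its localization $D$. Thus $H$ acts on $D$, and the fixed subalgebra $E=D^H$ is a division ring.

**(b) The left dimension of $D$ over $E$ is at most $d$.** Let $u_0,\dots,u_d\in D$. Since $D\otimes K$ has left dimension $d$ over $D$, the elements $\rho(u_j)$ are linearly dependent. So the system
$$\sum_j c_j\,(h\cdot u_j)=0\quad\text{for all }h\in H \tag{3}$$
has a nonzero solution $(c_j)\in D^{d+1}$. Choose one with as few nonzero entries as possible, and scale it on the left so that some entry is $1$.

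For $g,h\in H$, identity (1) gives
$$\sum_j (g\cdot c_j)(h\cdot u_j)=\sum g_{(1)}\cdot\Big(\sum_j c_j\,\big(S(g_{(2)})h\cdot u_j\big)\Big)=0 .$$
So $(g\cdot c_j-\varepsilon(g)c_j)_j$ is a solution of (3) with fewer nonzero entries, and it must vanish. Thus every $c_j$ lies in $E$. Taking $h=1$ in (3) shows that the $u_j$ are left linearly dependent over $E$.

**(c) Conclusion.** By (b), the left dimension of $D$ over $ZE$ is at most $d<p$. It divides $p^{2n}$, so $ZE=D$.

The commutative algebra $L=Z\rho(Z)$ commutes with $Z$ and with $\rho(E)=E$, hence with $D$. So $L\subseteq Z\otimes K$ by (∗). Every element of $D$ is a sum of products $ez$ with $e\in E$ and $z\in Z$, and
$$\rho(ez)=e\,\rho(z)\in\bigoplus_{w\in W}wL .$$
Thus all $W$-coordinates of elements of $\rho(D)$ lie in $L$, and so they commute. ∎

## 5. Remarks

1. The finiteness hypothesis in Theorem 2 cannot be dropped. For any $f,g\in K$, commuting or not, the assignments $x\mapsto x\otimes1$ and $y\mapsto y\otimes1+1\otimes f+x\otimes g$ define a homomorphism $A_1(k)\to A_1(k)\otimes K$.

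2. The argument bypasses the Etingof–Walton theorem and does not reprove it. It relies on the fact that any finite set of monomials is linearly independent over the center modulo all large primes, and this fails when there are central variables. For the same reason it does not cover the variant for $A_n(k[z_1,\dots,z_s])$ in [CEW1, Proposition 4.3].
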